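# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR THE CHEN–QIN TWO-SAMPLE STATISTIC

Claude

*Autonomous unpublished manuscript*

We give a short proof of the central limit theorem of Chen and Qin for their two-sample statistic in high dimension. When the observations are revealed one at a time, the conditional variance of each increment of the statistic is a squared Euclidean norm. One elementary inequality shows that each of these norms is close to its mean, and a recursion for the characteristic function completes the proof. No martingale central limit theorem or comparison with Gaussian data is needed. The null hypothesis and all alternatives are covered by the same argument.

*AMS subject classifications.* Primary 62H15; secondary 60F05.

*Key words and phrases.* High dimension, two-sample test, quadratic form, characteristic function.

**1. Introduction.** Two populations must often be compared on many more variables than there are observations. The sample covariance matrix is then singular, and tests for the means are commonly based on an estimate of the squared distance between them. Such tests are calibrated by a central limit theorem in which the dimension $p$ and the sample size $n$ grow together. This paper concerns how that theorem can be proved most simply.

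Bai and Saranadasa (1996) obtained a normal limit for a statistic of this kind when the two covariance matrices are equal and $p/n$ converges. Chen and Qin (2010) deleted the diagonal terms from the statistic, allowed unequal covariances and replaced the growth restriction by a condition on traces. Their proof verifies the hypotheses of a martingale central limit theorem [Hall and Heyde (1980)]. Its main step is the second moment of the accumulated conditional variance, a sum over six indices whose evaluation is deferred to a research report. A further expansion gives the Lindeberg condition, and fixed alternatives are treated separately.

Two other routes are available. One can appeal to a general limit theorem for degenerate quadratic statistics, such as those of Hall (1984), de Jong (1987), Döbler and Peccati (2017) or Peng and Schick (2018). These rest on martingale limit theory or Stein's method, and their moment conditions must still be checked. Alternatively, one can replace the observations by Gaussian vectors. Wang and Xu (2022) do this for the centered Chen–Qin statistic and find all its possible limits; see also Huang et al. (2023), Cai and Hu (2026) and Wang (2026). This route reaches nonnormal limits, which ours does not. For a normal limit it requires a comparison theorem, an analysis of the resulting Gaussian quadratic form and then a central limit theorem for that form.

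We keep the martingale increments used by Chen and Qin, but we never compute the variance of their accumulated conditional variance. Each conditional variance has the form $\|U\|^2$ for an affine function $U$ of the data, and

$$\operatorname{Var}(\|U\|^2)\le \text{constant}\times\lambda\{\operatorname{Var}(U)\}\,E\|U\|^2, \tag{1.1}$$

where $\lambda(\cdot)$ is the largest eigenvalue. This makes the conditional variances nearly deterministic *one at a time*, so the characteristic function can be followed step by step, as for a sum of independent variables. The same inequality controls the Taylor remainders. The mean difference enters only through the mean of $U$, so there are no cases to distinguish. The only limit theorem we quote is Lévy's continuity theorem.

Both tools are classical. For Gaussian $U$, (1.1) is an instance of the Poincaré inequality, and the moment calculation behind it is standard for the model used here [see, e.g., Chen, Zhang and Zhong (2010)]. The step-by-step comparison goes back to Lindeberg (1922) and, for dependent summands, to Lévy (1935). Our contribution is the observation that these two tools, applied to each increment separately, give the whole theorem.

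Section 2 defines the statistic, Section 3 states the results, and Section 4 contains the complete proofs.

**2. Test statistic.** For $i=1,2$, let $X_{i1},\ldots,X_{in_i}$ be i.i.d. vectors in $R^p$ with mean $\mu_i$ and covariance $\Sigma_i$. The two samples are independent and $n_1,n_2\ge2$. The Chen–Qin statistic for $H_0:\mu_1=\mu_2$ is

$$T_n=\frac{\sum_{j\ne l}X_{1j}'X_{1l}}{n_1(n_1-1)}+\frac{\sum_{j\ne l}X_{2j}'X_{2l}}{n_2(n_2-1)}-\frac{2\sum_{j,l}X_{1j}'X_{2l}}{n_1n_2}.$$

Write $n=n_1+n_2$, $n_*=\min(n_1,n_2)$ and

$$\delta=\mu_1-\mu_2,\qquad \Omega=\frac{\Sigma_1}{n_1}+\frac{\Sigma_2}{n_2}.$$

Thus $\delta$ and $\Omega$ are the mean and covariance of the difference of the sample means. Section 4.1 shows that $E(T_n)=\|\delta\|^2$ and that $\sigma_n^2=\operatorname{Var}(T_n)$ satisfies

$$\sigma_n^2\ge 4\delta'\Omega\delta+2\operatorname{tr}(\Omega^2). \tag{2.1}$$

We exclude the trivial case $\Sigma_1=\Sigma_2=0$, so that $\sigma_n>0$, and study

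$$W_n=(T_n-\|\delta\|^2)/\sigma_n .$$

**3. Main results.** The data follow the model of Bai and Saranadasa (1996) and Chen and Qin (2010),

$$X_{ij}=\mu_i+\Gamma_iZ_{ij},\qquad \Gamma_i\Gamma_i'=\Sigma_i, \tag{3.1}$$

where $\Gamma_i$ is $p\times m$ with $m\ge p$. The vectors $Z_{ij}$ are independent, and identically distributed within each sample. The components $z_1,\ldots,z_m$ of each $Z_{ij}$ have mean zero, variance one and fourth moment $\kappa$, a fixed finite constant (written $3+\Delta$ by Chen and Qin). Note that $\kappa\ge1$. For distinct indices $l_1,\ldots,l_q$,

$$E(z_{l_1}^{\alpha_1}\cdots z_{l_q}^{\alpha_q})=E(z_{l_1}^{\alpha_1})\cdots E(z_{l_q}^{\alpha_q})\qquad\text{if }\alpha_1+\cdots+\alpha_q\le4. \tag{3.2}$$

Chen and Qin assume (3.2) up to total degree eight. Their remaining conditions are

$$n_1/n\to k\in(0,1), \tag{3.3}$$

one of the two restrictions

$$\delta'\Sigma_i\delta=o[n^{-1}\operatorname{tr}\{(\Sigma_1+\Sigma_2)^2\}]\qquad\text{for } i=1\text{ or }2, \tag{3.4}$$

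$$n^{-1}\operatorname{tr}\{(\Sigma_1+\Sigma_2)^2\}=o(\delta'\Sigma_i\delta)\qquad\text{for } i=1\text{ or }2, \tag{3.5}$$

which describe local and fixed alternatives, and

$$\operatorname{tr}(\Sigma_i\Sigma_j\Sigma_l\Sigma_h)=o[\operatorname{tr}^2\{(\Sigma_1+\Sigma_2)^2\}]\qquad\text{for all } i,j,l,h\in\{1,2\}. \tag{3.6}$$

The following statement contains Theorem 1 of Chen and Qin (2010).

THEOREM 1. *Suppose that (3.1), (3.2), (3.3) and (3.6) hold as $p,n\to\infty$. Then, for arbitrary $\mu_1$ and $\mu_2$, and in particular under either (3.4) or (3.5),*

$$\frac{T_n-\|\mu_1-\mu_2\|^2}{\sqrt{\operatorname{Var}(T_n)}}\xrightarrow{d}N(0,1).$$

It follows from a bound that holds for every dimension and all sample sizes. Put $\rho_n=\lambda(\Omega)/\sigma_n$.

THEOREM 2. *Under (3.1) and (3.2), for every real $t$,*

$$\bigl|E e^{\mathrm{i}tW_n}-e^{-t^2/2}\bigr|\le 32\sqrt\kappa\,\rho_nt^2+\frac{5\kappa|t|^3}{\sqrt{n_*}}+\frac{t^4}{n_*}.$$

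Hence $W_n$ is asymptotically normal whenever $n_*\to\infty$ and $\rho_n\to0$, whether or not the sample sizes are comparable. Conditions (3.3) and (3.6) serve only to ensure these two limits. Under $H_0$, the requirement $\rho_n\to0$ is of the nonstrongly spiked type studied by Aoshima and Yata (2018). It cannot be weakened there, by the description of all limit laws in Wang and Xu (2022).

The covariance matrices may be singular, so the choice $\Gamma_2=0$, $\mu_2=0$, $n_2=n_1$ gives the one-sample version used for paired data. Estimation of $\sigma_n$ is a separate question, which we do not revisit.

**4. Technical details.** For symmetric matrices, $A\preceq B$ means that $B-A$ is nonnegative definite. We use the fact that $\operatorname{tr}(AB)$ is increasing in each argument when both are nonnegative definite.

4.1. *Mean and variance of $T_n$.* Arrange the centered and rescaled observations in one sequence,

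$$\xi_j=\frac{X_{1j}-\mu_1}{n_1}\quad(j\le n_1),\qquad \xi_{n_1+j}=-\frac{X_{2j}-\mu_2}{n_2}\quad(j\le n_2).$$

Let $C_j=\operatorname{Var}(\xi_j)$, and let $w_j=1/n_i$ when $\xi_j$ comes from sample $i$. Then $C_j=\Sigma_i/n_i^2$, so

$$\sum_{j=1}^n C_j=\Omega,\qquad C_j\preceq w_j\Omega,\qquad \sum_{j=1}^n w_j=2. \tag{4.1}$$

Substitution in the definition of $T_n$ gives

$$T_n-\|\delta\|^2=2\sum_{j=1}^n\xi_j'R_j,\qquad R_j=\delta+\sum_{l<j}a_{lj}\xi_l, \tag{4.2}$$

where $a_{lj}=n_i/(n_i-1)$ if $\xi_l$ and $\xi_j$ both come from sample $i$, and $a_{lj}=1$ otherwise. Since $1\le a_{lj}\le2$,

$$E(R_j)=\delta,\qquad \operatorname{Var}(R_j)\preceq4\Omega. \tag{4.3}$$

The terms $\xi_j'\delta$ and $\xi_l'\xi_j$ $(l<j)$ in (4.2) have mean zero. They are uncorrelated, because the product of two different terms contains some $\xi$ exactly once. Their variances are $\delta'C_j\delta$ and $\operatorname{tr}(C_lC_j)$. Therefore $E(T_n)=\|\delta\|^2$ and

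$$\sigma_n^2=4\delta'\Omega\delta+\frac{2\operatorname{tr}(\Sigma_1^2)}{n_1(n_1-1)}+\frac{2\operatorname{tr}(\Sigma_2^2)}{n_2(n_2-1)}+\frac{4\operatorname{tr}(\Sigma_1\Sigma_2)}{n_1n_2}.$$

Replacing each $n_i-1$ by $n_i$ yields (2.1).

4.2. *Asymptotic normality of $T_n$.* We begin with inequality (1.1).

LEMMA 1. *Let $Z$ be a random vector whose components have mean zero, variance one and fourth moment $\kappa$, and satisfy (3.2). Let $U=b+BZ$ with $b$ and $B$ nonrandom. Then*

$$\operatorname{Var}(\|U\|^2)\le8\kappa\,\lambda\{\operatorname{Var}(U)\}\,E\|U\|^2\qquad\text{and}\qquad E\|U\|^4\le9\kappa\,(E\|U\|^2)^2 .$$

PROOF. Put $H=B'B=(h_{rs})$, $c=B'b$ and $\lambda=\lambda(BB')=\lambda(H)$. Then $E\|U\|^2=\|b\|^2+\operatorname{tr}(H)$ and

$$\|U\|^2-E\|U\|^2=\sum_r\{h_{rr}(z_r^2-1)+2c_rz_r\}+\sum_{r<s}2h_{rs}z_rz_s .$$

By (3.2), all the summands on the right are uncorrelated. Hence

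$$\operatorname{Var}(\|U\|^2)\le\sum_r(2\kappa h_{rr}^2+8c_r^2)+4\sum_{r<s}h_{rs}^2\le8\kappa\{\operatorname{tr}(H^2)+\|c\|^2\}.$$

The first inequality of the lemma follows from $\operatorname{tr}(H^2)\le\lambda\operatorname{tr}(H)$ and $\|c\|^2\le\lambda\|b\|^2$. The second follows from the first, since $\lambda\le\operatorname{tr}(H)\le E\|U\|^2$. $\square$

The lemma applies to each $Z_{ij}$. It also applies to the long vector formed by stacking all the $Z_{ij}$, since a mixed moment of that vector factors first over the independent blocks and then within each block.

Let $\mathcal F_j$ be the $\sigma$-field generated by $\xi_1,\ldots,\xi_j$, with $\mathcal F_0$ trivial, and define

$$V_j=2\sigma_n^{-1}\xi_j'R_j,\qquad Q_j=E(V_j^2\mid\mathcal F_{j-1}),\qquad v_j=E(V_j^2).$$

Then $W_n=\sum_jV_j$ and $E(V_j\mid\mathcal F_{j-1})=0$. In particular, the $V_j$ are uncorrelated and $\sum_jv_j=1$.

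LEMMA 2. *For each $j$,*

$$v_j\le8w_j,\qquad E|Q_j-v_j|\le32\sqrt\kappa\,\rho_nw_j,\qquad E|V_j|^3\le9\kappa\,v_j^{3/2}.$$

PROOF. Since $\xi_j$ is independent of $\mathcal F_{j-1}$,

$$Q_j=\|U_j\|^2,\qquad U_j=2\sigma_n^{-1}C_j^{1/2}R_j .$$

By (4.1), (4.3) and (2.1),

$$v_j=E\|U_j\|^2\le4\sigma_n^{-2}w_j\{\delta'\Omega\delta+4\operatorname{tr}(\Omega^2)\}\le8w_j$$

and

$$\lambda\{\operatorname{Var}(U_j)\}\le4\sigma_n^{-2}\lambda(C_j)\,\lambda\{\operatorname{Var}(R_j)\}\le16\rho_n^2w_j .$$

As $U_j$ is an affine function of the stacked vector, Lemma 1 gives

$$\operatorname{Var}(Q_j)\le8\kappa\cdot16\rho_n^2w_j\cdot8w_j=(32\sqrt\kappa\,\rho_nw_j)^2,$$

which proves the second bound.

Given $\mathcal F_{j-1}$, the scalar $V_j$ is a linear function of the $Z$-vector of the $j$th observation. Apply the second inequality of Lemma 1 conditionally to $V_j$, and then to $U_j$, to obtain

$$E(V_j^4)\le9\kappa E(Q_j^2)\le(9\kappa v_j)^2 .$$

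The third bound follows from $E|V_j|^3\le\{E(V_j^2)E(V_j^4)\}^{1/2}$. $\square$

PROOF OF THEOREM 2. Fix $t$ and let $\phi_j=E\exp\{\mathrm{i}t(V_1+\cdots+V_j)\}$, with $\phi_0=1$. Taylor's formula gives

$$\Bigl|E(e^{\mathrm{i}tV_j}\mid\mathcal F_{j-1})-1+\frac{t^2Q_j}{2}\Bigr|\le\frac{|t|^3}{6}E(|V_j|^3\mid\mathcal F_{j-1}),\qquad \Bigl|e^{-t^2v_j/2}-1+\frac{t^2v_j}{2}\Bigr|\le\frac{t^4v_j^2}{8}.$$

Conditioning on $\mathcal F_{j-1}$, we therefore have

$$|\phi_j-e^{-t^2v_j/2}\phi_{j-1}|\le\varepsilon_j:=\frac{t^2}{2}E|Q_j-v_j|+\frac{|t|^3}{6}E|V_j|^3+\frac{t^4v_j^2}{8}.$$

The factors $e^{-t^2v_j/2}$ are at most one and their product is $e^{-t^2/2}$. Iteration thus gives $|\phi_n-e^{-t^2/2}|\le\sum_j\varepsilon_j$. By Lemma 2, together with $\sum_jw_j=2$, $\sum_jv_j=1$ and $\max_jv_j\le8/n_*$,

$$\sum_{j=1}^n\varepsilon_j\le32\sqrt\kappa\,\rho_nt^2+\frac{3\kappa|t|^3}{2}\Bigl(\frac{8}{n_*}\Bigr)^{1/2}+\frac{t^4}{n_*}.$$

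Since $3\sqrt8/2<5$, this is the stated bound. $\square$

PROOF OF THEOREM 1. Let $\Sigma=\Sigma_1+\Sigma_2$, so that $\Sigma/n\preceq\Omega\preceq\Sigma/n_*$. By (2.1),

$$\rho_n^2\le\frac{\lambda^2(\Omega)}{2\operatorname{tr}(\Omega^2)}\le\frac{n^2}{2n_*^2}\cdot\frac{\{\operatorname{tr}(\Sigma^4)\}^{1/2}}{\operatorname{tr}(\Sigma^2)} .$$

By (3.3), $n/n_*$ is bounded and $n_*\to\infty$. Also $\operatorname{tr}(\Sigma^4)$ is the sum of the sixteen traces in (3.6), so $\rho_n\to0$. Theorem 2 now gives $Ee^{\mathrm{i}tW_n}\to e^{-t^2/2}$ for every $t$, and Lévy's continuity theorem gives $W_n\xrightarrow{d}N(0,1)$. $\square$
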